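\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fD}{{\mathfrak D}}
\newcommand{\DR}{{\bf DR}_{\cY}}
\newcommand{\LY}{L^\infty_{\cL(\cY)}}
\newcommand{\HY}{H^\infty_{\cL(\cY)}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The operator-valued Douglas-Rudin problem]
{The Douglas-Rudin problem \\ for operator-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

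\begin{abstract}
Douglas and Rudin asked which bounded functions on the unit circle have the form $\bar f g$ with $f$ and $g$ bounded and analytic. Bourgain answered the question for scalar functions and Barclay for matrix functions. We answer it for functions whose values are operators on a separable Hilbert space. In particular, every function which is invertible in $L^\infty$ equals $F^*G$, where $F$ and $G$ are bounded, analytic and invertible in $L^\infty$. The proof starts from the isometric parametrization of the solutions of a Hardy-space interpolation problem, with the nodes chosen so as to make the free parameter uniformly small. The same device gives infinite-dimensional versions, in operator norm, of (1) the Douglas-Rudin theorem on quotients of inner functions and (2) Marshall's theorem on their convex combinations. We also treat Toeplitz kernels of infinite multiplicity and functions with values in a semifinite von Neumann algebra.
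\end{abstract}

\maketitle

\section{Introduction}

The factorization of a positive function on the unit circle as $A^*A$, with $A$ analytic, has been understood in the operator-valued case since the 1960s. Far less is known about factoring a function which is not positive as $F^*G$, with two different analytic factors. This problem goes back to Douglas and Rudin \cite{DR} and has been solved for scalar and for matrix functions. Here we solve it for operator-valued functions.

Some terminology is needed to formulate the problem. All Hilbert spaces are separable, and $\cL(\cU,\cY)$ denotes the bounded operators from $\cU$ to $\cY$. We write $L^\infty_{\cL(\cU,\cY)}$ for the weakly measurable, essentially bounded $\cL(\cU,\cY)$-valued functions on the unit circle $\T$, and we regard them as multiplication operators from $L^2_\cU$ to $L^2_\cY$. Those which map $H^2_\cU$ into $H^2_\cY$ form the space $H^\infty_{\cL(\cU,\cY)}$. They are the strong boundary values of the bounded analytic functions on the unit disk $\D$. Pointwise statements on $\T$ are meant almost everywhere.

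A function in $\LY$ is {\em nondegenerate} if its values are injective and have dense range, and {\em boundedly invertible} if it has an inverse in $\LY$. A function in $\HY$ is a {\em unit} if it has an inverse in $\HY$, and {\em bi-inner} if its values on $\T$ are unitary. A function $W\in L^\infty_{\cL(\cU)}$ has a {\em spectral factorization} if $W=A^*A$ for some Hilbert space $\cW$ and some $A\in H^\infty_{\cL(\cU,\cW)}$. The problem to be studied is the following.

\medskip

$\DR$: {\em Given $\Phi\in\LY$, find nondegenerate $F,G\in\HY$ such that}
\begin{equation}\label{DR}
\Phi(\zeta)=F(\zeta)^*G(\zeta)\qquad(\zeta\in\T).
\end{equation}

\medskip

When $\dim\cY<\infty$, nondegeneracy says only that $\det F$ and $\det G$ are not identically zero. When $\dim\cY=\infty$, the problem would be trivial without it. Indeed, for $c>\|\Phi\|$ the positive function $\left[\begin{smallmatrix}cI&\Phi\\ \Phi^*&cI\end{smallmatrix}\right]$ has a spectral factor $\begin{bmatrix}F&G\end{bmatrix}$, and $\cY\oplus\cY$ can be identified with $\cY$.

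For scalar functions it is necessary that $\log|\Phi|$ be integrable. Bourgain \cite{Bourgain} proved that this is also sufficient, and Barclay \cite{Barclay} proved the same for matrix functions, with $\log|\det\Phi|$ in place of $\log|\Phi|$. The operator-valued case is pointed out as unsettled by Kumar, Rastogi and Tripathi \cite{KRT}. It is not a formal consequence of the matrix case, since weak limits preserve neither products nor nondegeneracy. We prove the following.
\begin{enumerate}
\item The problem $\DR$ is solvable whenever $\Phi$ has invertible values and $\log\|\Phi(\zeta)^{-1}\|$ is integrable. If $\Phi$ is unitary-valued, the norms of $F^{\pm1}$ and $G^{\pm1}$ can be taken arbitrarily close to $1$ (Corollary \ref{C:log}).
\item In general, $\DR$ is solvable if and only if $\Phi=W_2UW_1$, where $U$ is unitary-valued and $W_1$, $W_2$ are positive nondegenerate functions whose squares have spectral factorizations (Theorem \ref{T:DR}).
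\item A factorization \eqref{DR} with $F$ boundedly invertible, and with no condition on $G$ beyond analyticity, exists if and only if $\Phi^*\Phi$ has a spectral factorization (Theorem \ref{T:onesided}).
\end{enumerate}

The paper \cite{DR} also shows that quotients of inner functions are uniformly dense in the unimodular functions. The matrix version is in \cite{Barclay}. For operator-valued functions, \cite{KRT} obtains approximation in the weak operator topology, and in norm when the function is norm-continuous. Theorem \ref{T:approx} gives approximation in norm for every measurable unitary-valued function. Theorem \ref{T:Marshall} extends to $\HY$ the theorem of Marshall \cite{Marshall} that convex combinations of inner functions are dense in the unit ball of $H^\infty$. For matrix functions continuous on $\overline\D$, such approximation was obtained in \cite{ABJK}.

Our method has a parallel in the work of Ball, Bolotnikov and ter Horst \cite{BBtH} on interpolation in de Branges-Rovnyak spaces. There each solution is the orthogonal sum of the minimal-norm solution and a multiplier applied to a free parameter. Thus whatever norm is spent on the interpolation conditions is subtracted from the parameter. We use the classical Hardy-space form of this splitting, in the opposite direction: the function is fixed and the conditions are ours to choose. We keep adding nodes at points where the current parameter is large. The norm identity then forces the nodes to be a Blaschke sequence, and the parameter which remains is small in the {\em supremum} norm. The estimate involves no dimension, and the resulting inner function is scalar. As in \cite{Bourgain, Barclay}, an exact factorization is then reached by successive corrections, although the results of those papers are not used.

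The choice of nodes is made in Section \ref{S:nodes}. In Section \ref{S:diag} it is applied to an operator-valued function one column at a time, and Section \ref{S:solution} contains the solution of $\DR$. The last three sections give applications of the method to approximation by bi-inner functions, to Toeplitz kernels, and to functions with values in a von Neumann algebra.

For a function in $L^\infty$ or $H^\infty$, $\|\cdot\|$ is the supremum norm. The $L^2$-norm is written $\|\cdot\|_2$, and $P_+$ is the orthogonal projection of $L^2_\cU$ onto $H^2_\cU$. Strong convergence of operator-valued functions refers to the multiplication operators. We use two classical facts; see \cite[Chapter V]{SNF} and, for the second, \cite{Devinatz}.
\begin{enumerate}
\item[(F1)] {\em If $W=A^*A$ is a spectral factorization, then $A$ can be chosen outer, i.e., with $AH^2_\cU$ dense in $H^2_\cW$. The values of an outer function on $\T$ have dense range.}
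\item[(F2)] {\em If $W\in\LY$ has positive invertible values and $\log\|W(\zeta)^{-1}\|$ is integrable, then $W$ has a spectral factorization. If $W$ is also boundedly invertible, then $W=A^*A=BB^*$ for some units $A$ and $B$.}
\end{enumerate}
Two consequences will be needed. First, if $\Phi^*\Phi=A^*A$ with $A$ outer, then
\begin{equation}\label{polar}
\Phi=VA\quad\text{with $V$ isometry-valued}.
\end{equation}
Here $V$ is measurable, being the pointwise strong limit of $\Phi A^*(AA^*+\frac1nI)^{-1}$. Second, applying (F2) to $G^*G$ and $GG^*$ shows that a boundedly invertible $G\in\HY$ can be written as
\begin{equation}\label{innout}
G=\Theta A=B\Theta'\quad\text{with $\Theta,\Theta'$ bi-inner and $A,B$ units}.
\end{equation}

\section{Interpolation with a uniformly small free parameter}\label{S:nodes}

Let $d$ be a scalar inner function. Every $f\in H^2_\cU$ splits as
\begin{equation}\label{split}
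f=m+dh,\qquad h=P_+(\bar df),\qquad \bar dm\perp H^2_\cU,
\end{equation}
and $\|f\|_2^2=\|m\|_2^2+\|h\|_2^2$. If $d$ is a Blaschke product, then $m$ is the function of least norm which interpolates $f$ at the zeros of $d$, and $h$ is the free parameter; compare \cite[Theorems 5.1 and 6.2]{BBtH}.

Call $d$ {\em normalized} if $d(0)\ge0$. For $a\in\D$ let $b_a$ be the normalized Blaschke factor
$$
b_a(z)=\frac{|a|}{a}\cdot\frac{a-z}{1-\bar az}\quad(a\ne0),\qquad b_0(z)=z,
$$
so that $b_a(0)=|a|$. For $d=b_a$ we have $m(z)=\frac{1-|a|^2}{1-\bar az}f(a)$, and the norm identity becomes
\begin{equation}\label{energy}
\|P_+(\bar b_af)\|_2^2=\|f\|_2^2-(1-|a|^2)\|f(a)\|^2.
\end{equation}
Since multiplication by $\bar d$ preserves $L^2_\cU\ominus H^2_\cU$, we also have
\begin{equation}\label{PP}
P_+(\bar d\,P_+g)=P_+(\bar dg)\qquad(g\in L^2_\cU).
\end{equation}
We record the standard convergence criterion for products in the form needed below.

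\begin{lem}\label{L:prod}
Let $d_1,d_2,\dots$ be normalized inner functions with $\sum_j(1-d_j(0))<\infty$, and let $\delta_n=d_n\cdots d_1$. Then there is a normalized inner function $d$ such that $\delta_n\to d$ and $\bar\delta_n\to\bar d$ strongly on $L^2_\cU$. Moreover, $1-d(0)\le\sum_j(1-d_j(0))$.
\end{lem}

\begin{proof}
For $m>n$,
$$
\|\delta_m-\delta_n\|_2^2=2\big(1-d_m(0)\cdots d_{n+1}(0)\big)\le2\sum_{j>n}(1-d_j(0)).
$$
Hence $\delta_n$ converges in $H^2$ to an inner function $d$ with $d(0)=\prod_jd_j(0)$. Bounded convergence in measure gives the strong convergence.
\end{proof}

The rest of the paper depends on the next result.

\begin{thm}\label{T:nodes}
Let $f\in H^2_\cU$ and $t>0$. Then there is a normalized Blaschke product $d$ such that the parameter $h=P_+(\bar df)$ in \eqref{split} and the value $d(0)$ satisfy
\begin{equation}\label{nodes}
\sup_{z\in\D}\|h(z)\|\le t\quad\text{and}\quad 1-d(0)\le\frac{\|f\|_2^2}{t^2}.
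\end{equation}
\end{thm}

\begin{proof}
Put $f_1=f$. Given $f_n$, let $\Omega_n=\{a\in\D:\|f_n(a)\|>t\}$. If $\Omega_n$ is empty, we stop. Otherwise we choose $a_n\in\Omega_n$ with
\begin{equation}\label{choice}
1-|a_n|^2\ge\tfrac12\sup_{a\in\Omega_n}(1-|a|^2)
\end{equation}
and put $f_{n+1}=P_+(\bar b_{a_n}f_n)$. By \eqref{energy}, $\|f_n\|_2^2-\|f_{n+1}\|_2^2\ge t^2(1-|a_n|^2)$. Summing over $n$ gives
\begin{equation}\label{blaschke}
\sum_n(1-|a_n|)\le\sum_n(1-|a_n|^2)\le\frac{\|f\|_2^2}{t^2}.
\end{equation}
Let $d=\prod_nb_{a_n}$, an empty product being $1$. The second inequality in \eqref{nodes} follows from \eqref{blaschke} and Lemma \ref{L:prod}.

By \eqref{PP}, $f_{n+1}=P_+(\bar b_{a_1}\cdots\bar b_{a_n}f)$. If the process stops, then $h$ is the last function constructed, and the first inequality in \eqref{nodes} is the stopping condition. If it does not stop, then $f_n\to h$ in $H^2_\cU$ by Lemma \ref{L:prod}. Suppose that $\|h(a)\|>t$ for some $a\in\D$. Then $a\in\Omega_n$ for all large $n$, and \eqref{choice} gives $1-|a_n|^2\ge\frac12(1-|a|^2)$ for these $n$. This contradicts \eqref{blaschke}.
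\end{proof}

\begin{rem}
The recursion for $f_n$ is that of the Takenaka-Malmquist expansion. Choosing its nodes greedily is the idea of the adaptive Fourier decomposition of Qian and Wang \cite{QW}. There $a_n$ maximizes $(1-|a|^2)|f_n(a)|^2$, and the remainder tends to zero in $H^2$. Restricting the nodes to $\Omega_n$ leaves a remainder which need not vanish, but it yields the two bounds \eqref{nodes}.
\end{rem}

\section{Diagonal inner denominators}\label{S:diag}

Fix an orthonormal basis $\{e_k\}_{k\ge1}$ of $\cY$, finite or infinite. Let $\fD$ be the set of functions $D$ of the form $D(z)e_k=d_k(z)e_k$, where the {\em entries} $d_k$ are normalized scalar inner functions. Such functions are bi-inner, and $\fD$ is closed under multiplication. We first show that a bounded function becomes nearly analytic after multiplication by a suitable member of $\fD$.

\begin{prop}\label{P:split}
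Let $\Psi\in L^\infty_{\cL(\cU,\cY)}$ and $t>0$. Then there exist $D\in\fD$, $Q\in H^\infty_{\cL(\cY,\cU)}$ and $R\in H^\infty_{\cL(\cU,\cY)}$ such that
\begin{equation}\label{DQR}
D\Psi=Q^*+R,\qquad\|Q\|\le t,
\end{equation}
and the entries of $D$ satisfy
\begin{equation}\label{cost}
1-d_k(0)\le\frac{4^k\|\Psi\|^2}{t^2}\qquad(k\ge1).
\end{equation}
\end{prop}

\begin{proof}
The function $f_k=P_+(\Psi^*e_k)\in H^2_\cU$ has $\|f_k\|_2\le\|\Psi\|$. Apply Theorem \ref{T:nodes} to $f_k$, with $2^{-k}t$ in place of $t$. We obtain $d_k$ satisfying \eqref{cost} for which, in view of \eqref{PP}, the function
$$
h_k=P_+(\bar d_k\Psi^*e_k)
$$
is bounded by $2^{-k}t$. Let $D$ have entries $d_k$, and put $Q(z)y=\sum_k\langle y,e_k\rangle h_k(z)$. This series converges uniformly in operator norm, so $Q\in H^\infty_{\cL(\cY,\cU)}$ and $\|Q\|\le t$. The function $R=D\Psi-Q^*$ is bounded, and
$$
R^*e_k=\bar d_k\Psi^*e_k-h_k\perp H^2_\cU\quad\text{for every }k.
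$$
Thus the Fourier coefficients of $R^*$ of nonnegative index vanish, and $R$ is analytic.
\end{proof}

The bound \eqref{cost} is not uniform in $k$. The next lemma shows that control of each entry separately is enough to form infinite products without losing invertibility.

\begin{lem}\label{L:infprod}
Let $D_n\in\fD$ have entries $d_{n,k}$ with $\sum_n(1-d_{n,k}(0))<\infty$ for each $k$. Then:
\begin{enumerate}
\item The products $\Delta_n=D_n\cdots D_1$ converge strongly to some $\Delta\in\fD$.
\item If $X_n\in\LY$ and $s=\sum_n\|X_n\|<\infty$, then the products
\begin{equation}\label{products}
D_n(I+X_n)\cdots D_2(I+X_2)D_1(I+X_1)
\end{equation}
converge strongly to a function $G\in\LY$ with $\|G-\Delta\|\le e^s-1$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{L:prod}, the unitary operators $\Delta_n$ converge strongly on each subspace $L^2e_k$. This proves (1). Put $\Delta_0=I$ and $Z_j=\Delta_{j-1}^*X_j\Delta_{j-1}$. By induction, \eqref{products} equals
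$$
\Delta_n(I+Z_n)\cdots(I+Z_1).
$$
Since $\|Z_j\|=\|X_j\|$, the products $(I+Z_n)\cdots(I+Z_1)$ converge in norm to some $Z\in\LY$ with $\|Z-I\|\le e^s-1$. Hence (2) holds with $G=\Delta Z$.
\end{proof}

\section{Solution of the problem $\DR$}\label{S:solution}

We begin with functions close to the identity. For these, Proposition \ref{P:split} solves the linearized problem exactly, and only a quadratic error remains.

\begin{lem}\label{L:step}
Let $0<t\le\frac1{16}$, and let $E\in\LY$ satisfy $\|E\|\le16t^2$. Then
$$
I+E=F^*(I+E')G\quad\text{with}\quad\|E'\|\le4t^2,
$$
where $G=D(I+X)$ and $F=D(I+Y)$ belong to $\HY$, $\|X\|\le2t$, $\|Y\|\le t$, and the entries of $D\in\fD$ satisfy $1-d_k(0)\le4^{k+4}t^2$.
\end{lem}

\begin{proof}
Write $DE=Q^*+R$ as in Proposition \ref{P:split}. The bound on the entries is \eqref{cost}, and $\|R\|\le t+16t^2\le2t$. Put $X=D^*R$ and $Y=QD$. Then $G=D+R$ and $F=D+DQD$ are analytic and boundedly invertible. Since $X+Y^*=E$,
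$$
F^*G=(I+Y^*)(I+X)=I+E+Y^*X.
$$
The required identity therefore holds with $E'=-(F^*)^{-1}Y^*XG^{-1}$, and
\[
\|E'\|\le\frac{2t^2}{(1-t)(1-2t)}\le4t^2.\qedhere
\]
\end{proof}

\begin{prop}\label{P:near}
Let $0<t\le\frac1{16}$, and let $E\in\LY$ satisfy $\|E\|\le16t^2$. Then there exist $F,G\in\HY$ and $\Delta\in\fD$ such that
$$
I+E=F^*G,\qquad\|F-\Delta\|\le5t,\qquad\|G-\Delta\|\le5t.
$$
\end{prop}

\begin{proof}
Put $t_n=2^{1-n}t$ and $E_1=E$. Since $4t_n^2=16t_{n+1}^2$, Lemma \ref{L:step} can be applied repeatedly. It gives analytic functions $G_n=D_n(I+X_n)$ and $F_n=D_n(I+Y_n)$ with
$$
I+E_n=F_n^*(I+E_{n+1})G_n,\qquad\|E_n\|\le16t_n^2.
$$
Consequently,
\begin{equation}\label{finite}
I+E=(F_n\cdots F_1)^*(I+E_{n+1})(G_n\cdots G_1).
\end{equation}
For each $k$ we have $\sum_n(1-d_{n,k}(0))\le4^{k+4}\sum_nt_n^2<\infty$. Also, $\sum_n\|X_n\|$ and $\sum_n\|Y_n\|$ are at most $4t$. By Lemma \ref{L:infprod}, the products $F_n\cdots F_1$ and $G_n\cdots G_1$ converge strongly to functions $F$ and $G$ which lie within $e^{4t}-1\le5t$ of the same $\Delta\in\fD$. The limits map $H^2_\cY$ into itself, so they belong to $\HY$. For $f,g\in L^2_\cY$, \eqref{finite} gives
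$$
\langle(I+E)g,f\rangle=\langle(I+E_{n+1})G_n\cdots G_1g,\;F_n\cdots F_1f\rangle\longrightarrow\langle Gg,Ff\rangle.
$$
Thus $I+E=F^*G$.
\end{proof}

One more application of Proposition \ref{P:split} removes the smallness assumption.

\begin{prop}\label{P:left}
Suppose that $V\in L^\infty_{\cL(\cU,\cY)}$ has a left inverse $\Lambda\in L^\infty_{\cL(\cY,\cU)}$, and let $0<\eps<1$. Then $V=F^*G$, where $G\in H^\infty_{\cL(\cU,\cY)}$, $F\in\HY$, and $\|F-\Delta\|\le\eps$ for some $\Delta\in\fD$.
\end{prop}

\begin{proof}
Let $t=\eps/16$. By Proposition \ref{P:split} we can write $DV=Q^*+R$ with $\|Q\|$ as small as we please. We take it so small that $I-Q^*\Lambda D^*$ has an inverse $I+E$ with $\|E\|\le16t^2$. Since
$$
R=DV-Q^*=(I-Q^*\Lambda D^*)DV,
$$
we have $V=D^*(I+E)R$. By Proposition \ref{P:near}, $I+E=F_0^*G_0$ with $\|F_0-\Delta_0\|\le5t$ for some $\Delta_0\in\fD$. It remains to take $F=F_0D$, $G=G_0R$ and $\Delta=\Delta_0D$.
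\end{proof}

A function within distance $\eps<1$ of a bi-inner function is boundedly invertible. We can now prove the main results. The first of them allows rectangular and degenerate $\Phi$.

\begin{thm}\label{T:onesided}
For $\Phi\in L^\infty_{\cL(\cU,\cY)}$ the following are equivalent:
\begin{enumerate}
\item $\Phi=F^*G$ for some $G\in H^\infty_{\cL(\cU,\cY)}$ and some boundedly invertible $F\in\HY$.
\item $\Phi^*\Phi$ has a spectral factorization.
\item For each $\eps\in(0,1)$ there is a factorization as in {\rm(1)} with $\|F-\Delta\|\le\eps$ for some $\Delta\in\fD$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (3) implies (1). If (1) holds, then $FF^*=A^*A$ for a unit $A$, by (F2). Hence $\Phi^*\Phi=(AG)^*(AG)$, which is (2). If (2) holds, write $\Phi=VA$ as in \eqref{polar}. Since $V^*$ is a left inverse of $V$, Proposition \ref{P:left} gives $V=F^*G_0$ with $F$ as in (3). Then $\Phi=F^*(G_0A)$.
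\end{proof}

\begin{thm}\label{T:DR}
The problem $\DR$ has a solution if and only if
\begin{equation}\label{WUW}
\Phi=W_2UW_1,
\end{equation}
where $U\in\LY$ is unitary-valued and $W_1,W_2\in\LY$ are positive nondegenerate functions whose squares have spectral factorizations. In this case, for each $\eps>0$ there is a solution such that
\begin{equation}\label{bounds}
\frac{W_1^2}{1+\eps}\le G^*G\le(1+\eps)W_1^2,\qquad
\frac{W_2^2}{1+\eps}\le F^*F\le(1+\eps)W_2^2.
\end{equation}
\end{thm}

\begin{proof}
Let $F,G$ be a solution. In the polar decompositions $G=U_1|G|$ and $F=U_2|F|$, the functions $U_1$ and $U_2$ are unitary-valued. Hence \eqref{WUW} holds with $W_1=|G|$, $W_2=|F|$ and $U=U_2^*U_1$.

Conversely, assume \eqref{WUW}. By (F1) and \eqref{polar}, $W_j=V_jA_j$ with $A_j$ outer and $V_j$ isometry-valued. The values of $W_j$ have dense range, so those of $V_j$ are unitary. In particular, we may assume that $A_j\in\HY$, and $A_j=V_j^*W_j$ is nondegenerate. Now $\Phi=A_2^*U_0A_1$, where $U_0=V_2^*UV_1$ is unitary-valued. Given $\eta\in(0,1)$, Proposition \ref{P:left} yields $U_0=F_0^*G_0$ with $F_0$ within $\eta$ of a bi-inner function. Then $G_0=(F_0^*)^{-1}U_0$ is boundedly invertible, and
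$$
(1-\eta)^2I\le F_0^*F_0\le(1+\eta)^2I,\qquad(1+\eta)^{-2}I\le G_0^*G_0\le(1-\eta)^{-2}I.
$$
Thus $F=F_0A_2$ and $G=G_0A_1$ solve $\DR$, and \eqref{bounds} holds if $\eta$ is small enough.
\end{proof}

\begin{cor}\label{C:log}
Suppose that $\Phi\in\LY$ has invertible values and that $\log\|\Phi(\zeta)^{-1}\|$ is integrable. Then for each $\eps>0$ the problem $\DR$ has a solution satisfying \eqref{bounds} with $W_1^2=|\Phi|$ and $W_2^2=|\Phi^*|$. In particular:
\begin{enumerate}
\item $\|F\|^2$ and $\|G\|^2$ are at most $(1+\eps)\|\Phi\|$.
\item If $\Phi$ is boundedly invertible, then so are $F$ and $G$, and $\|F^{-1}\|^2$ and $\|G^{-1}\|^2$ are at most $(1+\eps)\|\Phi^{-1}\|$.
\end{enumerate}
\end{cor}

\begin{proof}
The polar decomposition gives $\Phi=U|\Phi|=|\Phi^*|^{1/2}U|\Phi|^{1/2}$ with $U$ unitary-valued. By (F2), both $|\Phi|$ and $|\Phi^*|$ have spectral factorizations, so Theorem \ref{T:DR} applies.
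\end{proof}

\begin{rem}\label{R:order}
For $\dim\cY<\infty$ the hypothesis of Corollary \ref{C:log} is equivalent to integrability of $\log|\det\Phi|$, and we recover the theorems of Bourgain and Barclay for bounded functions. In general, condition (2) of Theorem \ref{T:onesided} is equivalent to $\bigcap_{n\ge0}\zeta^n\,\overline{\Phi H^2_\cU}=\{0\}$; see \cite[Section V.4]{SNF}. Factorizations in the opposite order, $\Phi=GF^*$, are obtained by applying the results to $\Phi(\bar\zeta)^*$.
\end{rem}

\section{Approximation by bi-inner functions}\label{S:approx}

We now turn to the two approximation theorems described in the Introduction. The first requires a self-adjoint variant of Proposition \ref{P:split}.

\begin{lem}\label{L:sa}
Let $X=X^*\in\LY$ and $t>0$. Then there exist $Y=Y^*\in\LY$ and $D\in\fD$ such that $\|X-Y\|\le t$ and $DY\in\HY$.
\end{lem}

\begin{proof}
Write $X_{jk}=\langle Xe_k,e_j\rangle$, and let a bar over a vector denote conjugation of its coordinates. Let $\cY_k$ be the closed span of $\{e_j:j\ge k\}$, and put
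$$
x_k=\tfrac12X_{kk}e_k+\sum_{j>k}X_{jk}e_j=f_k+\bar g_k,\qquad f_k,g_k\in H^2_{\cY_k}.
$$
Theorem \ref{T:nodes}, applied to $f_k\oplus g_k$, gives a normalized inner function $\theta_k$ and splittings
$$
f_k=m_k+\theta_kh_k,\qquad g_k=m_k'+\theta_kh_k'
$$
as in \eqref{split}, with $h_k$ and $h_k'$ bounded by $2^{-k-2}t$. Both $\theta_k\bar m_k$ and $\theta_k\bar m_k'$ lie in $H^2_{\cY_k}$. Hence $w_k=m_k+\bar m_k'$ satisfies
\begin{equation}\label{both}
\theta_kw_k\in H^2_{\cY_k}\quad\text{and}\quad\theta_k\bar w_k\in H^2_{\cY_k}.
\end{equation}
Moreover, $r_k=x_k-w_k$ takes values in $\cY_k$ and is bounded by $2^{-k-1}t$.

Define $Z\in\LY$ by $Ze_k=r_k$, so that $\|Z\|\le t/2$, and put $Y=X-Z-Z^*$. The matrix entries of $Y$ are
$$
Y_{kk}=2\operatorname{Re}\langle w_k,e_k\rangle,\qquad Y_{jk}=\overline{Y_{kj}}=\langle w_k,e_j\rangle\quad(j>k).
$$
By \eqref{both}, $\theta_{\min(j,k)}Y_{jk}\in H^2$ for all $j$ and $k$. If $D$ has entries $d_j=\theta_1\cdots\theta_j$, then every matrix entry $d_jY_{jk}$ of the bounded function $DY$ is analytic.
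\end{proof}

\begin{thm}\label{T:approx}
Let $U\in\LY$ be unitary-valued and let $\eps>0$. Then there are bi-inner functions $\Theta_1$ and $\Theta_2$ such that $\|U-\Theta_1^*\Theta_2\|\le\eps$.
\end{thm}

\begin{proof}
Suppose first that $-1$ is not in the spectrum of $U$ in $\LY$. Then $U=(I-iX)^{-1}(I+iX)$ with $X=X^*\in\LY$. Take $Y$ and $D$ from Lemma \ref{L:sa} with $t=\eps/2$, and put $U'=(I-iY)^{-1}(I+iY)$. By the resolvent identity,
$$
\|U-U'\|=2\|(I-iX)^{-1}-(I-iY)^{-1}\|\le\eps.
$$
The functions $G_\pm=D(I\pm iY)$ belong to $\HY$ and are boundedly invertible. By (F2) there is a unit $B$ with
$$
G_+G_+^*=G_-G_-^*=D(I+Y^2)D^*=BB^*.
$$
Hence $\Theta_\pm=B^{-1}G_\pm$ are bi-inner, and $U'=G_-^{-1}G_+=\Theta_-^*\Theta_+$.

In the general case, the Borel functional calculus in the von Neumann algebra $\LY$ gives $U=V^2$, where $V$ is unitary with spectrum in the closed right half-plane. By the first part there are bi-inner functions $\Theta_3,\Theta_4$, and then $\Theta_5,\Theta_6$, such that
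$$
\|V-\Theta_3^*\Theta_4\|\le\eps/2,\qquad\|\Theta_4V\Theta_4^*-\Theta_5^*\Theta_6\|\le\eps/2.
$$
Thus $U$ is within $\eps/2$ of $\Theta_3^*\Theta_4V=\Theta_3^*(\Theta_4V\Theta_4^*)\Theta_4$, and so within $\eps$ of $(\Theta_5\Theta_3)^*(\Theta_6\Theta_4)$.
\end{proof}

As in Remark \ref{R:order}, the same holds with $\Theta_1\Theta_2^*$ in place of $\Theta_1^*\Theta_2$.

The proof of the next theorem combines Proposition \ref{P:split} with two known devices. One is the Darlington embedding of a Schur-class function into an inner function \cite{Arov, DH}. The other is Bernard's averaging argument \cite{BGM}, which we apply to a Redheffer transform of the kind used in \cite[Section 4]{BBtH}.

\begin{thm}\label{T:Marshall}
The closed unit ball of $\HY$ is the norm-closed convex hull of the bi-inner functions.
\end{thm}

\begin{proof}
Let $S_0\in\HY$ with $\|S_0\|<1$, and let $0<t<1-\|S_0\|$. Write $DS_0^*=Q^*+R$ as in Proposition \ref{P:split}, and put $S=S_0-QD$. Then
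$$
S\in\HY,\qquad\|S-S_0\|\le t,\qquad\|S\|<1,\qquad DS^*=R.
$$
It suffices to show that $S$ lies in the closed convex hull.

By (F2) there are units $A$ and $B$ with $A^*A=I-S^*S$ and $BB^*=I-SS^*$. Thus $A=V(I-S^*S)^{1/2}$ and $B=(I-SS^*)^{1/2}V'$ with $V$ and $V'$ unitary-valued. Put $C=-(A^*)^{-1}S^*B=-VS^*V'$. Then
$$
\begin{bmatrix}S&B\\A&C\end{bmatrix}=
\begin{bmatrix}I&0\\0&V\end{bmatrix}
\begin{bmatrix}S&(I-SS^*)^{1/2}\\(I-S^*S)^{1/2}&-S^*\end{bmatrix}
\begin{bmatrix}I&0\\0&V'\end{bmatrix}
$$
is unitary-valued. The function $DA^*=(D-RS)A^{-1}$ is analytic and boundedly invertible. By \eqref{innout}, it equals $W\Theta$ with $W$ a unit and $\Theta$ bi-inner. Hence $\Theta(A^*)^{-1}=W^{-1}D$, and $\Theta C=-W^{-1}RB$ is analytic. Consequently,
$$
\Sigma=\begin{bmatrix}\Sigma_{11}&\Sigma_{12}\\ \Sigma_{21}&\Sigma_{22}\end{bmatrix}
:=\begin{bmatrix}S&B\\ \Theta A&\Theta C\end{bmatrix}
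$$
is bi-inner, and $\|\Sigma_{22}\|=\|S\|<1$. The Redheffer transform
$$
\mathcal R[\lambda]=\Sigma_{11}+\lambda\Sigma_{12}(I-\lambda\Sigma_{22})^{-1}\Sigma_{21}
$$
is therefore an $\HY$-valued analytic function of $\lambda$ near $\overline\D$.

Let $|\lambda|=1$ and $u\in L^2_\cY$, and put $v=(I-\lambda\Sigma_{22})^{-1}\Sigma_{21}u$. Then $\Sigma$ maps $u\oplus\lambda v$ to $\mathcal R[\lambda]u\oplus v$, so $\|\mathcal R[\lambda]u\|_2=\|u\|_2$. The same argument with $\Sigma^*$ and $\bar\lambda$ shows that $\mathcal R[\lambda]^*$ is isometric. Hence $\mathcal R[\lambda]$ is bi-inner. By the mean value property, $S=\mathcal R[0]$ is the norm limit of the averages of $\mathcal R[\lambda]$ over the $n$-th roots of unity.
\end{proof}

\section{Toeplitz kernels of infinite multiplicity}\label{S:Toeplitz}

For $\Phi\in\LY$, let $T_\Phi f=P_+(\Phi f)$ be the Toeplitz operator on $H^2_\cY$. For bi-inner $S$, let $\cK_S=H^2_\cY\ominus SH^2_\cY$. Dyakonov \cite{Dyakonov} used Bourgain's theorem to describe scalar Toeplitz kernels, and \cite[Theorem 7.4]{BBtH} does the same for $\dim\cY<\infty$ by means of Barclay's theorem. With Corollary \ref{C:log} available, their argument applies to boundedly invertible symbols in any dimension.

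\begin{thm}\label{T:Toeplitz}
For a subspace $\cN\subset H^2_\cY$ the following are equivalent:
\begin{enumerate}
\item $\cN=\operatorname{Ker}T_\Phi$ for some boundedly invertible $\Phi\in\LY$.
\item $\cN=\Gamma B^{-1}(\cK_S\cap BH^2_\cY)$ for some bi-inner $S$, $B$ and some unit $\Gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Phi$ be boundedly invertible. By Corollary \ref{C:log} and \eqref{innout}, $\Phi=F^*G$ with $F=SA$ and $G=B\Gamma^{-1}$, where $S$, $B$ are bi-inner and $A$, $\Gamma$ are units. Therefore
$$
T_\Phi=T_A^*\,T_{S^*B}\,T_\Gamma^{-1},
$$
with $T_A$ and $T_\Gamma$ invertible. A function $f\in H^2_\cY$ lies in $\operatorname{Ker}T_{S^*B}$ exactly when $Bf\perp SH^2_\cY$. Hence $\operatorname{Ker}T_\Phi$ has the form in (2). Conversely, the same computation shows that the space in (2) is the kernel of $T_\Phi$ for $\Phi=S^*B\Gamma^{-1}$.
\end{proof}

The spaces $\cK_S\cap BH^2_\cY$ are in turn parametrized by isometric multipliers in \cite[Theorem 7.1]{BBtH}.

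\section{Functions with values in a von Neumann algebra}\label{S:vN}

If $\Phi$ takes its values in a von Neumann algebra, one may ask for factors with values in the same algebra. In the semifinite case, projections of finite trace can play the role of the vectors $e_k$. The factors $b_a$ are then replaced by Blaschke-Potapov factors, as in the matrix form of the adaptive Fourier decomposition \cite{ACQS}.

\begin{thm}\label{T:vN}
Let $\cM\subset\cL(\cY)$ be a semifinite von Neumann algebra, let $\Phi\in\LY$ be boundedly invertible with values in $\cM$, and let $0<\eps<1$. Then $\Phi=F^*G$, where $F,G\in\HY$ are boundedly invertible and take values in $\cM$, and $F$ is within $\eps$ of a bi-inner function.
\end{thm}

\begin{proof}
Fix a faithful normal semifinite trace $\tau$ on $\cM$, and let $p\in\cM$ be a projection with $\tau(p)<\infty$. Call $d\in\HY$ {\em $p$-inner} if its values on $\T$ are unitary elements of $p\cM p$, and put $c(d)=\tau(|p-d(0)|)$. We prove analogues of Lemma \ref{L:prod}, Theorem \ref{T:nodes} and Proposition \ref{P:split}, with $c(d)$ in place of $1-d(0)$.

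\smallskip

{\bf Step 1.} Let $d_j$ be $p$-inner with $\sum_jc(d_j)<\infty$, and put $\delta_n=d_n\cdots d_1$. Integrating with respect to normalized Lebesgue measure and telescoping, we get, for $m>n$,
$$
\int_\T\tau(|\delta_m-\delta_n|^2)=2\operatorname{Re}\tau\big(p-d_m(0)\cdots d_{n+1}(0)\big)\le2\sum_{j>n}c(d_j).
$$
The bounded $p\cM p$-valued functions form a von Neumann algebra with the faithful normal finite trace $\int_\T\tau$. Hence $\delta_n$ and $\delta_n^*$ converge strongly. The limit $d$ of $\delta_n$ is $p$-inner, and $c(d)\le\sum_jc(d_j)$.

\smallskip

{\bf Step 2.} Let $\cU$ be the Hilbert space $L^2(\cM,\tau)p$, and let $f\in H^2_\cU$ and $t>0$. We claim that there is a $p$-inner $d$ with $c(d)\le\|f\|_2^2/t^2$ such that the values of $h=P_+(fd^*)$ lie in $\cM$ and have operator norm at most $t$.

Put $f_1=f$. Given $f_n$, let $q_n(a)\le p$ be the spectral projection of $|f_n(a)|$ for the interval $(t,\infty)$, and let
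$$
s_n=\sup_{a\in\D}(1-|a|^2)\,\tau(q_n(a)).
$$
Choose $a_n$ at which this expression is at least $s_n/2$, and put
$$
q_n=q_n(a_n),\qquad d_n=b_{a_n}q_n+(p-q_n),\qquad f_{n+1}=P_+(f_nd_n^*).
$$
The functions $f_nq_n$ and $f_n(p-q_n)$ take values in orthogonal subspaces of $\cU$. Applying \eqref{energy} to the first of them gives
$$
\|f_n\|_2^2-\|f_{n+1}\|_2^2=(1-|a_n|^2)\,\tau(|f_n(a_n)|^2q_n)\ge t^2(1-|a_n|^2)\,\tau(q_n).
$$
Since $c(d_n)=(1-|a_n|)\tau(q_n)$, it follows that $\sum_nc(d_n)\le\|f\|_2^2/t^2$ and that $s_n\to0$. Let $d$ be the product given by Step 1. Then $f_{n+1}=P_+(f\delta_n^*)$ converges to $h=P_+(fd^*)$ in $H^2_\cU$. For fixed $a\in\D$ we have $\tau(q_n(a))\to0$, so
$$
f_n(a)(p-q_n(a))\longrightarrow h(a)\quad\text{in }L^2(\cM,\tau).
$$
The operators on the left have norm at most $t$, and this condition defines a closed subset of $L^2(\cM,\tau)$. The claim follows.

\smallskip

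{\bf Step 3.} Write $I=\sum_kp_k$ with mutually orthogonal projections $p_k\in\cM$ of finite trace. Redefine $\fD$ as the set of sums $D=\sum_kd_k$ with $d_k$ $p_k$-inner. Given a bounded $\cM$-valued function $\Psi$, apply Step 2 to $P_+(\Psi^*p_k)$ with $2^{-k}t$ in place of $t$, obtaining $d_k$ and $h_k=P_+(\Psi^*d_k^*)$. Put $Q=\sum_kh_k$ and $R=D\Psi-Q^*$. Then $R^*p_k=\Psi^*d_k^*-h_k$ has no Fourier coefficients of nonnegative index. Thus \eqref{DQR} holds with $\cM$-valued analytic functions $Q$ and $R$, and \eqref{cost} is replaced by
$$
c(d_k)\le\frac{4^k\tau(p_k)\|\Psi\|^2}{t^2}.
$$

By Step 1, Lemma \ref{L:infprod} holds for the new class $\fD$ whenever $\sum_nc(d_{n,k})<\infty$ for each $k$. The factor $\tau(p_k)$ does not affect this summability, and the commutativity of $\fD$ was never used. The proofs of Lemma \ref{L:step} and of Propositions \ref{P:near} and \ref{P:left} therefore apply, and they produce $\cM$-valued functions. Taking $V=\Phi$ and $\Lambda=\Phi^{-1}$ in the last of these completes the proof.
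\end{proof}

The trace is used in an essential way in Steps 1 and 2. We do not know whether Theorem \ref{T:vN} holds for algebras of type III.

\begin{thebibliography}{99}

\bibitem{ABJK} D. Alpay, T. Bhattacharyya, A. Jindal and P. Kumar, {\em A dilation theoretic approach to approximation by inner functions}, Bull. Lond. Math. Soc. {\bf 55} (2023), no. 6; arXiv:2203.10936.

\bibitem{ACQS} D. Alpay, F. Colombo, T. Qian and I. Sabadini, {\em Adaptive orthonormal systems for matrix-valued functions}, Proc. Amer. Math. Soc. {\bf 145} (2017), 2089--2106.

\bibitem{Arov} D.Z. Arov, {\em Darlington realization of matrix-valued functions}, Math. USSR-Izv. {\bf 7} (1973), 1295--1326.

\bibitem{BBtH} J.A. Ball, V. Bolotnikov and S. ter Horst, {\em Abstract interpolation in vector-valued de Branges-Rovnyak spaces}, Integral Equations Operator Theory {\bf 70} (2011), 227--263. Theorem numbers refer to the arXiv version of April 2018.

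\bibitem{Barclay} S. Barclay, {\em A solution to the Douglas-Rudin problem for matrix-valued functions}, Proc. Lond. Math. Soc. (3) {\bf 99} (2009), 757--786.

\bibitem{BGM} A. Bernard, J.B. Garnett and D.E. Marshall, {\em Algebras generated by inner functions}, J. Funct. Anal. {\bf 25} (1977), 275--285.

\bibitem{Bourgain} J. Bourgain, {\em A problem of Douglas and Rudin on factorization}, Pacific J. Math. {\bf 121} (1986), 47--50.

\bibitem{Devinatz} A. Devinatz, {\em The factorization of operator valued functions}, Ann. of Math. (2) {\bf 73} (1961), 458--495.

\bibitem{DH} R.G. Douglas and J.W. Helton, {\em Inner dilations of analytic matrix functions and Darlington synthesis}, Acta Sci. Math. (Szeged) {\bf 34} (1973), 61--67.

\bibitem{DR} R.G. Douglas and W. Rudin, {\em Approximation by inner functions}, Pacific J. Math. {\bf 31} (1969), 313--320.

\bibitem{Dyakonov} K.M. Dyakonov, {\em Kernels of Toeplitz operators via Bourgain's factorization theorem}, J. Funct. Anal. {\bf 170} (2000), 93--106.

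\bibitem{KRT} P. Kumar, S. Rastogi and R. Tripathi, {\em Douglas-Rudin approximation theorem for operator-valued functions on the unit ball of $\mathbb C^d$}, arXiv:2403.16401.

\bibitem{Marshall} D.E. Marshall, {\em Blaschke products generate $H^\infty$}, Bull. Amer. Math. Soc. {\bf 82} (1976), 494--496.

\bibitem{QW} T. Qian and Y.-B. Wang, {\em Adaptive Fourier series---a variation of greedy algorithm}, Adv. Comput. Math. {\bf 34} (2011), 279--293.

\bibitem{SNF} B. Sz.-Nagy and C. Foias, {\em Harmonic Analysis of Operators on Hilbert Space}, North-Holland, Amsterdam, 1970.

\end{thebibliography}

\end{document}
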